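\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tT}{\mathsf T}
\newcommand{\tQ}{\mathsf Q}
\newcommand{\tK}{\mathsf K}

\title{Universal graphs with finitely many forbidden trees:\\ rigidity and arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherlin and Shelah proved Tallgren's conjecture that a forbidden tree admits a countable universal graph only if it is a path or a path with one extra leaf, and proposed finite families of trees as the next case. We show that their theorem does not extend to families: there is a finite family of trees, each with two vertices of degree three, that admits a strongly universal graph. No member of this family admits even a weakly universal graph on its own.

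The reason is arithmetic. To every numerical semigroup $\Gamma$ avoiding $1,2,3,4$ we associate the family of double brooms whose lengths are the gaps of $\Gamma$, and we determine exactly when this family admits a strongly universal graph. The criterion asks whether certain short patterns in $\Gamma$ are sums of shorter ones. We construct semigroups that satisfy it by the Haight--Ruzsa method.
\end{abstract}

\section{Introduction}

Forbidding a finite subgraph usually destroys the possibility of embedding all countable graphs of a class into one of them. Let $\cT$ be a finite family of finite connected graphs. A graph is \emph{$\cT$-free} if it has no subgraph, induced or not, isomorphic to a member of $\cT$. A countable $\cT$-free graph is \emph{weakly universal} if it contains every countable $\cT$-free graph as a subgraph, and \emph{strongly universal} if it contains each of them as an induced subgraph. The classical examples are due to Rado~\cite{Rado}, when nothing is forbidden, and to Henson~\cite{Henson}, when a clique is forbidden. Cherlin, Shelah and Shi~\cite{CSS} developed a general theory based on algebraic closure.

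The case of a single tree is completely understood. A \emph{near-path} is a tree, other than a path, obtained by attaching one leaf to a path. Strongly universal graphs exist when a path is forbidden, by Komj\'ath, Mekler and Pach~\cite{KMP}, and when a near-path is forbidden, by Cherlin and Tallgren~\cite{CT}. Tallgren conjectured that there are no other examples. After partial results in~\cite{GK,CST,FK}, this was proved by Cherlin and Shelah~\cite{CS}: for a finite tree $T$,
\begin{equation}\label{eq:tallgren}
\text{a weakly or strongly universal $T$-free graph exists}
\iff T\text{ is a path or a near-path}.
\end{equation}

In the introduction of~\cite{CS}, Cherlin and Shelah raise the case of a finite family of trees. They also observe that all the families known to admit a universal graph combine a few very special constraints with a family closed under homomorphisms, and they leave open whether this is a general fact. For trees the special constraints are paths and near-paths, so the basic question is the following.

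\begin{problem}\label{prob:main}
Does every finite family of trees that admits a universal graph contain a path or a near-path?
\end{problem}

\subsection{Families with no path or near-path}

Call a vertex of degree at least three a \emph{branch vertex}. For $d\ge1$, the \emph{double broom} $H_d$ consists of a path of length $d$, its \emph{spine}, with two leaves attached to each end. These trees were among the first shown not to admit a universal graph, by Goldstern and Kojman~\cite{GK}. We use them to answer Problem~\ref{prob:main} in the negative, for both notions of universality.

\begin{theorem}\label{thm:main}
For every $m\ge1$ there is a finite family $\cT$ of double brooms, containing $H_1,\dots,H_m$, such that a strongly universal $\cT$-free graph exists.
\end{theorem}

By~\eqref{eq:tallgren}, no member of $\cT$ admits a weakly universal graph. Nor does $\cT$ imply a forbidden path or near-path, since every subdivided star is $\cT$-free. To our knowledge, no such family of trees was known.

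\subsection{An arithmetic criterion}

A \emph{numerical semigroup} is a set $\Gamma$ of nonnegative integers that contains $0$, is closed under addition, and omits only finitely many positive integers, called its \emph{gaps}. \textbf{Throughout the paper, $1,2,3,4$ are gaps of $\Gamma$.} Put
\[
\cT_\Gamma:=\{H_d: d\text{ is a gap of }\Gamma\}.
\]
We introduce three \emph{types} $\tT,\tQ,\tK$, which stand for a triangle, a quadrilateral and a kite, together with the sets
\[
\alpha_\tT:=\{0,1\},\qquad \alpha_\tQ:=\{0,2\},\qquad \alpha_\tK:=\{0,1,2\}.
\]

\begin{definition}\label{def:link}
A \emph{link} of $\Gamma$ is a triple $(X,Y,D)$, where $X,Y$ are types and $D$ is an integer with $D+\alpha_X+\alpha_Y\subseteq\Gamma$. We identify $(X,Y,D)$ with $(Y,X,D)$. The link \emph{splits at} an integer $x$ if
\[
x+\alpha_X\subseteq\Gamma\qquad\text{and}\qquad (D-x)+\alpha_Y\subseteq\Gamma.
\]
It is \emph{tight} if it does not split at any integer.
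\end{definition}

Since $1,2,3,4$ are gaps, every link has $D\ge5$, and every splitting has $5\le x\le D-5$. The tight links decide the existence of a strongly universal graph.

\begin{theorem}\label{thm:criterion}
A strongly universal $\cT_\Gamma$-free graph exists if and only if $\Gamma$ has at most one tight link of the form $(\tQ,\tQ,D)$, at most one of the form $(\tK,\tK,D)$, and no other tight link. Moreover, if $\Gamma$ has a tight link $(\tT,\tT,D)$, then there is no weakly universal $\cT_\Gamma$-free graph.
\end{theorem}

It is not obvious that the criterion can ever be met. A tight link $(\tT,\tT,D)$ is an \emph{irreducible arithmetic sequence} $(D,D+1,D+2)$ in the sense of Garc\'ia-S\'anchez and Leamer~\cite{GSL}. They studied such sequences, with arbitrary step, as the combinatorial form of a case of the Huneke--Wiegand conjecture in commutative algebra, and proved that they always exist in complete intersection semigroups. That conjecture was disproved only recently~\cite{Pham,CGI}. We do not use those counterexamples: we need step one, and we must also control longer patterns.

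\begin{theorem}\label{thm:semigroup}
For all $m\ge4$ and $k\ge0$ there is a numerical semigroup with gaps $1,\dots,m$ that has exactly $k$ tight links, all of the form $(\tQ,\tQ,D)$.
\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:criterion} and~\ref{thm:semigroup} with $k=0$. They also show that forbidding further trees can switch universality on and off indefinitely.

\begin{corollary}\label{cor:switch}
Every finite family $\mathcal S$ of trees with at least two branch vertices each is contained in a finite family of such trees that admits a strongly universal graph. It is also contained in one that admits no weakly universal graph.
\end{corollary}

\begin{proof}
Choose $m\ge4$ such that every member of $\mathcal S$ has at most $m$ vertices. Each member contains some $H_d$ with $d\le m$. Hence, if $1,\dots,m$ are gaps of $\Gamma$, the families $\mathcal S\cup\cT_\Gamma$ and $\cT_\Gamma$ exclude the same graphs. For the first assertion, take $\Gamma$ from Theorem~\ref{thm:semigroup} with $k=0$. For the second, take $\Gamma=\{0,m+1,m+2,\dots\}$, in which $(\tT,\tT,m+1)$ is tight. Now apply Theorem~\ref{thm:criterion}.
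\end{proof}

\subsection{Ideas and difficulties}

\paragraph{Rigid networks.}
The standard way to exclude a universal graph, used in~\cite{GK,FK,CS}, is to construct uncountably many graphs to which no edge can be attached. For double brooms, place triangles along a long path. A triangle behaves like a branch vertex whose position is ambiguous by one step, and it cannot take on a new neighbor. If the triangles are as close together as the constraints allow, then normally the vertices between them cannot take on a new neighbor either. No forbidden tree with two branch vertices can exclude an isolated triangle on a path. A positive example must therefore leave room for a new branch vertex between two triangles at \emph{every} permitted distance. This is the splitting condition.

\paragraph{Hubs and pieces.}
To build a universal graph, we attach leaves to a maximal set of vertices of a given $\cT_\Gamma$-free graph and call these vertices hubs. We show that a ray avoiding the hubs meets only three kinds of local configurations, and that consecutive ones are joined by tight links. If tight links are scarce, then deleting the hubs leaves pieces of countably many kinds. Because $\Gamma$ is closed under addition, these pieces can be glued freely at the hubs.

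\paragraph{Closing the gaps abruptly.}
In a semigroup generated by pairs of consecutive integers, a sum of $i$ pairs is an interval of $i+1$ integers, and every pattern inside one such interval splits. The difficulty comes where two growing intervals first touch, since a pattern that straddles them need not split. We start all intervals at multiples of $8$, and arrange that two neighboring multiples are used only when the intervals are already long enough to overlap substantially. This requires a set of residues whose $11$-fold sums cover everything, while no two of its $10$-fold sums are consecutive. We obtain it by the inductive method of Haight~\cite{Haight}, in the form given by Ruzsa~\cite{Ruzsa}.

\paragraph{Organization.}
Section~\ref{sec:prelim} describes the local structure of $\cT_\Gamma$-free graphs. The two directions of Theorem~\ref{thm:criterion} are proved in Sections~\ref{sec:exist} and~\ref{sec:nonexist}, and Theorem~\ref{thm:semigroup} is proved in Section~\ref{sec:semigroup}. Section~\ref{sec:remarks} contains remarks and open problems.

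\section{Preliminaries}\label{sec:prelim}

We write $|P|$ for the length of a path $P$. A path of positive length \emph{ends in a fork} if its last vertex has two neighbors outside the path. We call two such neighbors \emph{prongs}. A \emph{ray} is a one-way infinite path.

\subsection{Gadgets}

\begin{definition}\label{def:gadget}
A \emph{gadget} in a graph is an induced subgraph $W$, with designated \emph{terminals}, of one of the following types.
\begin{center}
\begin{tabular}{lll}
\toprule
Type & $W$ & Terminals\\
\midrule
$\tT$ & a triangle & two or three of its vertices\\
$\tQ$ & a $4$-cycle $t\,p\,t'\,y$ & $t,t'$\\
$\tK$ & a $4$-cycle $t\,p\,t'\,y$ with the chord $py$ & $t,t'$\\
\bottomrule
\end{tabular}
\end{center}
We require that each terminal $t$ has exactly one neighbor $t^+$ outside $W$, that these \emph{outer neighbors} are distinct, and that the other vertices of $W$ have no neighbor outside $W$. We also require that no branch vertex outside $W$ is within distance two of a terminal.
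\end{definition}

In particular, outer neighbors have degree at most two. The next lemma explains the sets $\alpha_X$.

\begin{lemma}\label{lem:table}
Let $t$ be a terminal of a gadget $W$ of type $X$.
\begin{enumerate}[(a)]
\item There is a path $t^+\,t\,v_1\cdots v_a$, with $a\ge0$ and all $v_i\in W$, that ends in a fork if and only if $a\in\alpha_X$. Its prongs lie in $W$ or are outer neighbors of terminals other than $t$.
\item Every path in $W$ between two distinct terminals has length in $\alpha_X+\alpha_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each type there is a fork at $t$ itself. In type $\tT$, the only other forks are at another terminal reached in one step. In type $\tQ$, the only other fork is at $t'$, reached in two steps. In type $\tK$, the other forks are at $p$ or $y$ reached in one step, and at $t'$ reached in two steps. The possible lengths in (b) are $\{1,2\}$, $\{2\}$ and $\{2,3\}$, respectively.
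\end{proof}

A \emph{thread} is a path joining terminals of two disjoint gadgets, whose internal vertices have degree two and lie outside these gadgets. A thread ending at a terminal $t$ of $W$ contains no outer neighbor of another terminal of $W$. Thus a path that runs along the thread to $t$, and then continues as in Lemma~\ref{lem:table}(a), still ends in a fork.

\begin{lemma}\label{lem:reflect}
Let $W$ be a gadget of type $X$ in a $\cT_\Gamma$-free graph.
\begin{enumerate}[(a)]
\item If a path $P$ starts at a terminal $t$, has no other vertex in $W$, and ends in a fork, then $|P|+\alpha_X\subseteq\Gamma$.
\item If a thread of length $D$ joins $W$ to a gadget of type $Y$, then $(X,Y,D)$ is a link.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The last vertex of $P$ is a branch vertex outside $W$. By Definition~\ref{def:gadget}, its prongs are neither in $W$ nor outer neighbors. The outer neighbor of a terminal $t'\ne t$ is not on $P$: it has degree at most two, so it would be an internal vertex of $P$, and $t'$ would lie on $P$. Hence, for every $a\in\alpha_X$, extending $P$ into $W$ by Lemma~\ref{lem:table}(a) gives a copy of $H_{|P|+a}$.

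(b) For each $b\in\alpha_Y$, extend the thread by $b$ steps into the second gadget so that it ends in a fork, and apply (a).
\end{proof}

\subsection{Clusters of branch vertices}

Let $G$ be $\cT_\Gamma$-free. Two branch vertices of $G$ are never at distance $3$ or $4$, since a shortest path between them would be the spine of an $H_3$ or an $H_4$. Therefore being at distance at most two is an equivalence relation on the branch vertices. We call its classes \emph{clusters}. An \emph{exit} of a cluster $Z$ is an edge $uu^+$ such that $u^+\notin Z$ and $u$ is the only neighbor of $u^+$ in $Z$.

\begin{lemma}\label{lem:cluster}
Let $Z$ be a cluster with at least two vertices. Then $Z$ is finite. If $Z$ has at least two exits, then $Z$ is the set of branch vertices of a gadget.
\end{lemma}

\begin{proof}
Let $u,v\in Z$ be distinct and let $P$ be a shortest path between them. Put $N_u:=N(u)\setminus V(P)$ and $N_v:=N(v)\setminus V(P)$. These sets have sizes $\deg u-1\ge2$ and $\deg v-1\ge2$. Since $G$ contains neither $H_1$ nor $H_2$, there is no $2$-subset of $N_u$ disjoint from a $2$-subset of $N_v$. In particular $\deg u\le4$. Every vertex adjacent to $Z$ lies in $Z$ or has degree at most two, so $Z$ is finite.

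Suppose that $uu^+$ is an exit. Then $u^+\in N_u\setminus N_v$. For each $y\in N_u\setminus\{u^+\}$, the set $N_v\setminus\{y\}$ is disjoint from $\{u^+,y\}$, so it has only one element. Thus, for every $v\in Z\setminus\{u\}$,
\begin{equation}\label{eq:exit}
\deg v=3\qquad\text{and}\qquad N_u\setminus\{u^+\}\subseteq N(v).
\end{equation}
It follows that $u$ lies on only one exit. A second exit is therefore $ww^+$ with $w\in Z\setminus\{u\}$. Applying~\eqref{eq:exit} to both exits shows that all vertices of $Z$ have degree three.

Suppose first that $u$ and $w$ are adjacent. By~\eqref{eq:exit}, there is a vertex $y$ with $N(u)=\{u^+,w,y\}$ and $N(w)=\{w^+,u,y\}$. A vertex $v\in Z\setminus\{u,w,y\}$ would be joined to $u$ through $y$, and~\eqref{eq:exit} would make it adjacent to $w$, which is impossible. So $Z\subseteq\{u,w,y\}$. If $y$ has a third neighbor, then $y\in Z$, and that neighbor differs from $u^+$ and $w^+$. Hence the triangle $uwy$ is a gadget of type $\tT$.

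Suppose now that $u$ and $w$ are not adjacent. By~\eqref{eq:exit}, there are $p,y$ with $N(u)=\{u^+,p,y\}$ and $N(w)=\{w^+,p,y\}$. If $p\in Z$, then~\eqref{eq:exit} with $v=p$ shows that $p$ and $y$ are adjacent. Then both lie in $Z$ and have degree three. The same holds if $y\in Z$. Otherwise $p$ and $y$ have degree two. In all cases $Z\subseteq\{u,p,w,y\}$, and we have a gadget of type $\tK$ or $\tQ$.
\end{proof}

\section{Proof of Theorem~\ref{thm:criterion}: existence}\label{sec:exist}

In this section we assume that the only tight links of $\Gamma$ are at most one link $(\tQ,\tQ,D_\tQ)$ and at most one link $(\tK,\tK,D_\tK)$.

For a graph $G$ and $S\subseteq V(G)$, let $G^S$ be obtained by attaching two new leaves to each vertex of $S$. Fix a countable $\cT_\Gamma$-free graph $G$. Going through its vertices one at a time, choose a maximal set $S$ for which $G^S$ is $\cT_\Gamma$-free. The set $S$ is independent, because $H_1\in\cT_\Gamma$. By maximality, every $v\in V(G)\setminus S$ has an \emph{obstruction}: a path in $G^S$ that starts at $v$, ends in a fork, and whose length is a gap of $\Gamma$.

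Degrees, distances, clusters and gadgets now refer to $G^S$. Every vertex of $G-S$ has finite degree, since otherwise its obstruction would extend to a forbidden double broom.

\subsection{Rays avoiding $S$}

\begin{lemma}\label{lem:ray}
Every ray in $G-S$ eventually passes through an infinite sequence of distinct gadgets, following a thread from each to the next. The link of each of these threads is tight.
\end{lemma}

\begin{proof}
Let $R$ be the ray. It contains infinitely many branch vertices. Otherwise, from a vertex far enough along $R$, every path ending in a fork would be longer than the largest gap of $\Gamma$.

\begin{claim}
Every branch vertex $u$ of $R$ lies in a cluster with at least two vertices.
\end{claim}

\begin{poc}
Suppose that no other branch vertex is within distance two of $u$. Let $P=u\,v_1\cdots v_d$ be an obstruction for $u$, and let $y,y'\ne v_1$ be two neighbors of $u$. Neither lies on $P$, for it would then be a branch vertex adjacent to $u$. Neither is a prong of $P$, for the branch vertex $v_d$ would then be within distance two of $u$. Thus $G^S$ contains $H_d$, a contradiction.
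\end{poc}

By Lemma~\ref{lem:cluster}, the clusters met by $R$ are finite, so there are infinitely many of them. Let $Z$ be one of them, other than the first. The vertex of $R$ just before its first visit to $Z$ is not a branch vertex, so its only neighbors are its two neighbors on $R$. It therefore gives an exit of $Z$. So does the vertex just after the last visit. By Lemma~\ref{lem:cluster}, $Z$ comes from a gadget. A gadget has at most three terminals, so $R$ passes through it only once. Between consecutive gadgets $R$ follows a thread.

Consider such a thread, of length $D$, from a gadget $W$ of type $X$ to a gadget of type $Y$. By Lemma~\ref{lem:reflect}(b), $(X,Y,D)$ is a link. Suppose that it splits at $x$. Let $v$ be the vertex of the thread at distance $x$ from $W$ along the thread, and let $P$ be an obstruction for $v$. By symmetry we may assume that $P$ starts towards $W$. It reaches a terminal of $W$ after $x$ steps.

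If $P$ stays in $W$ from then on, Lemma~\ref{lem:table}(a) gives $|P|\in x+\alpha_X\subseteq\Gamma$. Otherwise, by Lemma~\ref{lem:table}(b), it leaves $W$ at another terminal after $a+a'$ further steps, where $a,a'\in\alpha_X$. Let $P'$ be the rest of $P$, starting at that terminal. The path $P'$ does not return to $W$: it could do so only at the third terminal of a triangle, where it would have to end without a fork. By Lemma~\ref{lem:reflect}(a), $|P'|+a'\in\Gamma$, and so
\[
|P|=(x+a)+(|P'|+a')\in\Gamma.
\]
In both cases $P$ is not an obstruction. This contradiction shows that the link is tight.
\end{proof}

A \emph{tail} is the subgraph formed by a one-way infinite sequence of gadgets of the same type $X\in\{\tQ,\tK\}$, with consecutive ones joined by threads of length $D_X$. A tail is joined to the rest of $G^S$ by a single edge. It lies in $G-S$, because it neither contains nor is adjacent to a leaf, except possibly through that edge, and each vertex of $S$ is adjacent to two leaves. By Lemma~\ref{lem:ray} and our assumption on $\Gamma$, every ray in $G-S$ eventually lies in a tail.

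\begin{lemma}\label{lem:component}
Every component $C$ of $G-S$ consists of a finite graph $F$ and finitely many tails, each attached to $F$ by one edge. Only finitely many vertices of $S$ have a neighbor in $C$, and these neighbors lie in $F$.
\end{lemma}

\begin{proof}
Fix $r\in C$, and let $F$ consist of the vertices of $C$ that lie in no tail avoiding $r$. A path from $r$ to a vertex of $F$ cannot meet such a tail, since it would have to use the attaching edge twice. So $F$ is connected. It contains no ray, because every ray eventually lies in a tail avoiding $r$. All degrees in $C$ are finite, so $F$ is finite by K\H{o}nig's lemma.

Every edge from $F$ to $C-F$ is the attaching edge of a tail avoiding $r$, and that tail is a component of $C-F$. There are finitely many such edges. The last assertion follows, since these tails have no other neighbors.
\end{proof}

\subsection{The universal graph}

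For a component $C$ of $G-S$, let $S_C\subseteq S$ be the set of vertices with a neighbor in $C$. We call $\Pi:=G[V(C)\cup S_C]$ a \emph{piece}, and the vertices of $S_C$ its \emph{ports}. The ports are independent, and
\begin{equation}\label{eq:piece}
\Pi^{S_C}\text{ is $\cT_\Gamma$-free},
\end{equation}
as it is a subgraph of $G^S$. Now let $G$ vary over all countable $\cT_\Gamma$-free graphs. By Lemma~\ref{lem:component}, only countably many pieces arise, up to isomorphism preserving the set of ports.

Define $U$ as follows. Start with a countably infinite independent set of \emph{hubs}. For every piece and every injection from its ports to the hubs, add countably infinitely many copies of the piece, with the ports identified with the chosen hubs. The copies are otherwise disjoint, and there are no further edges.

The graph $U$ is countable. Every countable $\cT_\Gamma$-free graph $G$ is an induced subgraph of $U$: map $S$ injectively to the hubs, and use a separate copy for each component of $G-S$.

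It remains to check that $U$ is $\cT_\Gamma$-free. Let $P$ be the spine of a copy of $H_d$ in $U$. If $P$ contains no hub, then this copy lies in one piece, and $d\in\Gamma$ by~\eqref{eq:piece}. Otherwise, cut $P$ at its hubs into subpaths of positive length. Each subpath $P_i$ lies in a single copy of a piece $\Pi$. At least one end of $P_i$ is a port. An end that is not a port is an end of $P$, and its two leaves lie in the same copy of $\Pi$. Hence $P_i$ is the spine of a double broom in $\Pi^{S_C}$, and $|P_i|\in\Gamma$ by~\eqref{eq:piece}. Therefore $d=\sum_i|P_i|\in\Gamma$. Thus $U$ is strongly universal.\qed

\section{Proof of Theorem~\ref{thm:criterion}: nonexistence}\label{sec:nonexist}

A \emph{network} is a countable connected graph built from disjoint gadgets and internally disjoint threads, subject to the following conditions. Every triangle has three terminals, and every terminal is an end of exactly one thread. A thread of length $D$ joins gadgets of types $X$ and $Y$ only if $(X,Y,D)$ is a link. Since $D\ge5$, the requirements of Definition~\ref{def:gadget} hold automatically. The network is \emph{tight} if all its links are tight.

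\begin{lemma}\label{lem:network}
Every network $N$ is $\cT_\Gamma$-free. If $N$ is tight, then attaching a new leaf to any vertex of $N$ creates a member of $\cT_\Gamma$.
\end{lemma}

\begin{proof}
Let $P$ be the spine of a copy of $H_d$ in $N$. Its ends lie in gadgets. Suppose that $P$ lies inside one gadget. A gadget and its outer neighbors have six vertices in total, while $H_d$ has $d+5$, so $d=1$. This is impossible, because adjacent branch vertices of $N$ have degree three and a common neighbor.

So $P$ traverses some threads, with links $(X_i,Y_i,D_i)$. By Lemma~\ref{lem:table}, the lengths of its portions inside gadgets can be distributed among the ends of these threads, so that
\[
d=\sum_i(D_i+a_i+b_i)\qquad\text{with }a_i\in\alpha_{X_i},\ b_i\in\alpha_{Y_i}.
\]
Each summand lies in $\Gamma$, and hence so does $d$.

Now let $N$ be tight, and attach a new leaf $z$ to a vertex $v$. There are four cases.
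\begin{itemize}
\item $v$ is an internal vertex of a thread with link $(X,Y,D)$, at distance $x$ from the gadget of type $X$. As the link does not split at $x$, we may assume by symmetry that $x+a\notin\Gamma$ for some $a\in\alpha_X$. Lemma~\ref{lem:table}(a) gives a path of length $x+a$ from $v$ that ends in a fork in this gadget. Together with $z$ and the other neighbor of $v$, it forms $H_{x+a}$.
\item $v$ lies in a triangle $vwy$. Then $vw$ is the spine of an $H_1$, with leaves $z,v^+$ and $y,w^+$.
\item $v=t$ is a terminal of a gadget $t\,p\,t'\,y$. Then $t\,p\,t'$ is the spine of an $H_2$, with leaves $z,t^+$ and $y,(t')^+$.
\item $v=p$ is a non-terminal of such a gadget. Then $pt$ is the spine of an $H_1$, with leaves $z,t'$ and $y,t^+$.\qedhere
\end{itemize}
\end{proof}

\subsection{Strong universality}

Suppose that $U$ is a strongly universal $\cT_\Gamma$-free graph. By Lemma~\ref{lem:network}, every tight network is an induced subgraph of $U$ with no neighbor outside it, that is, a component of $U$. So there are only countably many tight networks up to isomorphism. We exhibit uncountably many whenever the condition in Theorem~\ref{thm:criterion} fails.
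\begin{itemize}
\item Suppose that $(\tT,Y,D)$ is tight. Take any countable connected cubic graph and replace its vertices by triangles. If $Y=\tT$, replace each edge by a thread of length $D$. Otherwise, replace it by two such threads with a gadget of type $Y$ between them. The network determines the cubic graph, and there are uncountably many of these.
\item Suppose that $(\tQ,\tK,D)$ is tight. Since $\alpha_\tQ+\alpha_\tK=\alpha_\tK+\alpha_\tK$ and $\alpha_\tQ\subseteq\alpha_\tK$, the triple $(\tK,\tK,D)$ is also a tight link. Take two-way infinite chains of gadgets of types $\tQ$ and $\tK$, with no two consecutive gadgets of type $\tQ$ and all threads of length $D$.
\item Suppose that $(X,X,D)$ and $(X,X,D')$ are tight, where $X\in\{\tQ,\tK\}$ and $D\ne D'$. Take two-way infinite chains of gadgets of type $X$, with thread lengths chosen freely from $\{D,D'\}$.
\end{itemize}
In the last two cases there are uncountably many sequences, and the network determines its sequence up to a shift and a reflection. This proves that the condition is necessary.

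\subsection{Weak universality}

Suppose that $(\tT,\tT,D)$ is tight, and let $N$ be the network obtained above from a cubic graph. We show that every copy of $N$ in a $\cT_\Gamma$-free graph $U$ is induced. By Lemma~\ref{lem:network} it is then a component, so no countable $U$ contains all these networks.

Suppose that $u,v\in V(N)$ are adjacent in $U$ but not in $N$. Their neighborhoods in $N$ have at least two elements each. The union of these neighborhoods has at most three elements, since otherwise $uv$ is the spine of an $H_1$. As $N$ has no $4$-cycle, $u$ and $v$ have degree two in $N$ and have a common neighbor. Hence they lie on one thread $w_0w_1\cdots w_D$, say $u=w_{x-1}$ and $v=w_{x+1}$ with $2\le x\le D-2$.

The path $w_0\cdots w_{x-1}w_{x+1}$ has length $x$ and ends in a fork, with prongs $w_x$ and $w_{x+2}$. Extending it into the triangle at $w_0$ by Lemma~\ref{lem:table}(a) gives copies of $H_x$ and $H_{x+1}$ in $U$. Thus $x+\alpha_\tT\subseteq\Gamma$. By symmetry, $(D-x)+\alpha_\tT\subseteq\Gamma$. So the link splits at $x$, a contradiction. This completes the proof of Theorem~\ref{thm:criterion}.\qed

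\section{Proof of Theorem~\ref{thm:semigroup}}\label{sec:semigroup}

For a set $A$ and $i\ge1$, we write $iA$ for the set of sums of $i$ elements of $A$, with repetitions allowed.

\subsection{A set of residues}

Haight~\cite{Haight} constructed sets of residues with a full difference set and a small $k$-fold sumset. We need a statement in the opposite direction. The proof follows the induction in~\cite[Section 4]{Ruzsa}; see also~\cite{Nathanson} for versions with other linear forms.

\begin{lemma}\label{lem:residues}
For all $R\ge2$ and $j\ge1$ there are an integer $g>1$, all of whose prime factors exceed $j$, and a set $B\subseteq\Z_g$ with the following properties.
\begin{enumerate}[(i)]
\item $RB=\Z_g$.
\item If each of $\sigma$ and $\sigma'$ is a sum of at most $R-1$ elements of $B$, possibly none, then $\sigma-\sigma'$ is not a unit of $\Z_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
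We construct maps $f_1,\dots,f_R:\Z_g\to\Z_g$ with $\sum_i f_i(x)=x$ for all $x$, and let $B$ be the union of their images. This gives (i).

An \emph{expression} is a map $c:\Z_g\to\Z^R$ such that the positive numbers among all the entries $c_i(x)$ sum to at most $R-1$, and the negative ones sum to at least $-(R-1)$. Its \emph{value} is $\sum_{x,i}c_i(x)f_i(x)$. Its \emph{level} is the number of $x$ with $c(x)\ne0$, which is at most $2R-2$. Every difference in (ii) is the value of an expression. It therefore suffices to construct, by induction on $t$, a modulus and maps for which no expression of level at most $t$ has a unit as its value.

For $t=0$, let $g$ be a prime exceeding $j$, let $f_1$ be the identity, and let the other maps be zero. Suppose that $g$ and $f_1,\dots,f_R$ work for $t$. For each of the finitely many expressions $c$ of level $t+1$, choose a different prime $p_c>\max\{j,2R\}$ not dividing $g$. A nonzero vector $c(x)$ is not constant, since a nonzero constant vector has entries summing to at least $R$ in absolute value. Its entries lie strictly between $-R$ and $R$, so it is not constant modulo $p_c$ either. Hence for every $x\in\Z_g$ there is $\lambda^c(x)\in\Z_{p_c}^R$ with
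\begin{equation}\label{eq:lambda}
\sum_i\lambda^c_i(x)=1\qquad\text{and}\qquad\sum_i c_i(x)\lambda^c_i(x)=0.
\end{equation}
Put $g':=g\prod_c p_c$, and identify $\Z_{g'}$ with $\Z_g\times\prod_c\Z_{p_c}$. For $y=(x,(y_c)_c)$, define
\[
f_i'(y):=\bigl(f_i(x),\ (\lambda_i^c(x)\,y_c)_c\bigr).
\]
Then $\sum_i f_i'(y)=y$.

Let $c'$ be an expression on $\Z_{g'}$ of level at most $t+1$, and let $c(x)$ be the sum of $c'(y)$ over all $y$ with first coordinate $x$. Then $c$ is an expression on $\Z_g$, and its value is the first coordinate of the value of $c'$. If $c$ has level at most $t$, this coordinate is not a unit. Otherwise, the points $y$ with $c'(y)\ne0$ have distinct first coordinates $x$, and $c'(y)=c(x)$ for each of them. By~\eqref{eq:lambda}, the value of $c'$ then vanishes modulo $p_c$. In both cases it is not a unit.
\end{proof}

\subsection{A semigroup with no tight link}

Take $g$ and $B$ from Lemma~\ref{lem:residues} with $R=11$ and $j=2k+1$. Let $L>\max\{m,132g\}$ be a multiple of $g$, and put
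\[
M:=L+11g,\qquad E:=11(M+g),\qquad
A:=\{a\ge L: g\mid a\}\cup\{a\ge M: a\bmod g\in B\}.
\]
Write $A^*:=\bigcup_{i\ge1}iA$.

\begin{claim}\label{claim:A}
The following hold.
\begin{enumerate}[(a)]
\item Every integer $u\ge E$ lies in $11A$.
\item If $u<E$ and $u\in iA$, then $i\le11$.
\item If $u,u'\in A^*$ and $u<u'<11M$, then $u'-u>j$.
\item If $u,u+1\in A^*$, then $u\in11A$.
\end{enumerate}
\end{claim}

\begin{poc}
(a) Write $u\equiv b_1+\dots+b_{11}\pmod g$ with all $b_i\in B$. For $i\le10$, choose $a_i\equiv b_i$ in $[M,M+g)$. Then $u-a_1-\dots-a_{10}$ is at least $M$ and is congruent to $b_{11}$, so it lies in $A$.

(b) This holds because $12L>11L+132g=E$.

(c) A sum of elements of $A$ that is smaller than $11M$ has at most ten terms not divisible by $g$, and their residues lie in $B$. By Lemma~\ref{lem:residues}(ii), $u'-u$ is not a unit modulo $g$. But $1,\dots,j$ are units.

(d) By (a) and (c), we may assume that $11M-1\le u<E$. By (b), we may assume that $u$ is a sum of $i\le10$ elements of $A$. Replace each of them by the integer in $[M,M+g)$ congruent to it modulo $g$. This gives some $\sigma\in iA$ with $\sigma\equiv u\pmod g$ and
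\[
u-\sigma\ \ge\ 11M-1-i(M+g-1)\ \ge\ (11-i)M-ig\ \ge\ (11-i)L.
\]
So $u-\sigma$ is a sum of $11-i$ multiples of $g$, each at least $L$. Hence $u\in11A$.
\end{poc}

For $i\ge1$ and $u\in iA$, call the set of integers $[8u,8u+i]$ a \emph{basic interval}. Let $\Gamma_0$ consist of $0$ and all the basic intervals. The sum of two basic intervals is a basic interval, and $\Gamma_0$ contains every integer from $8E$ onwards by Claim~\ref{claim:A}(a). Thus $\Gamma_0$ is a numerical semigroup. Its least positive element is $8L>m$.

\begin{claim}\label{claim:interval}
If $D,D'\in\Gamma_0$ and $0<D<D'\le D+4$, then $D$ and $D'$ lie in a common basic interval.
\end{claim}

\begin{poc}
If $D\ge8E$, then $u:=\lfloor D/8\rfloor$ lies in $11A$, and $[8u,8u+11]$ contains both numbers. So assume that $D<8E$. Let $[8u,8u+i]$ and $[8u',8u'+i']$ be basic intervals containing $D$ and $D'$, respectively. By Claim~\ref{claim:A}(b), $i\le11$. If $8u'\le D$, the second interval contains both numbers. Otherwise
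\[
8u\le D<8u'\le D'\le 8u+15,
\]
so $u'=u+1$. By Claim~\ref{claim:A}(d), $[8u,8u+11]$ is a basic interval. It contains both numbers, because $D\le8u+7$.
\end{poc}

Let $(X,Y,D)$ be a link of $\Gamma_0$, and put $s:=\max\alpha_X$ and $s':=\max\alpha_Y$. Applying Claim~\ref{claim:interval} to $D$ and $D+s+s'$, we can write
\[
D=8u+e,\qquad u\in iA,\qquad e\ge0,\qquad e+s+s'\le i.
\]
Write $u=u_1+u_2$ with $u_1\in sA$ and $u_2\in(i-s)A$, and put $x:=8u_1$. Then
\[
x+\alpha_X\subseteq[8u_1,8u_1+s]\qquad\text{and}\qquad(D-x)+\alpha_Y\subseteq[8u_2,8u_2+i-s].
\]
Both intervals are basic, so the link splits. Hence $\Gamma_0$ has no tight link.

\subsection{Adding tight links}

Put $u:=11M-g$, which lies in $A$. Since $j<g$, Claim~\ref{claim:A}(c) shows that none of $u+1,\dots,u+j$ lies in $A^*$. Together with Claim~\ref{claim:A}(b), this shows that $\Gamma_0$ is disjoint from $[8u+12,\,8u+16k+15]$. Define
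\[
D_h:=8u+16h\quad(1\le h\le k),\qquad
\Gamma:=\Gamma_0\cup\bigcup_{h=1}^k\{D_h,D_h+2,D_h+4\}.
\]
Since $D_h+8L\ge8E$, the sum of any two positive elements of $\Gamma$ lies in $\Gamma_0$. In particular, $\Gamma$ is a numerical semigroup, and $1,\dots,m$ are gaps.

Each of the added triples is at distance at least five from the rest of $\Gamma$. So, for a link $(X,Y,D)$ of $\Gamma$, the set $D+\alpha_X+\alpha_Y$ lies either in $\Gamma_0$ or in one added triple. In the first case the link splits. In the second case it equals $(\tQ,\tQ,D_h)$ for some $h$. This link is tight, because $D_h\notin\Gamma_0$ is not a sum of two positive elements of $\Gamma$. Thus $\Gamma$ has exactly $k$ tight links, all of the required form.\qed

\section{Concluding remarks}\label{sec:remarks}

The cases $k=0,1,2$ of Theorem~\ref{thm:semigroup} all behave differently. When $k=0$, every piece is finite, which is the kind of local finiteness that underlies the positive results of~\cite{CSS}. When $k=1$, a strongly universal graph still exists, but it must have an infinite chain of $4$-cycles as a component. This resembles the rigid infinite paths that occur when a near-path is forbidden. When $k=2$, no strongly universal graph exists.

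We have settled Problem~\ref{prob:main} and classified the families $\cT_\Gamma$ for strong universality, but we have not classified all finite families of trees. Theorem~\ref{thm:criterion} shows that any such classification must account for the additive structure of the forbidden distances.

\begin{problem}
Is it decidable whether a given finite family of trees admits a strongly universal graph?
\end{problem}

Our families are very large, because each step in the proof of Lemma~\ref{lem:residues} increases the modulus at least exponentially. By~\eqref{eq:tallgren}, at least two trees are needed.

\begin{problem}
What is the least size of a family of trees, with no path or near-path, that admits a universal graph?
\end{problem}

Finally, weak and strong universality are equivalent for one tree, and we do not know whether they are equivalent for finite families of trees. A natural place to look for a difference is a semigroup whose only tight links are $(\tQ,\tK,D)$, $(\tK,\tK,D)$ and possibly $(\tQ,\tQ,D)$, for a single value of $D$.

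\begin{thebibliography}{99}

\bibitem{CS}
G.~Cherlin and S.~Shelah.
Universal graphs with a forbidden subtree.
\emph{J. Combin. Theory Ser. B}, 97:293--333, 2007.

\bibitem{CSS}
G.~Cherlin, S.~Shelah and N.~Shi.
Universal graphs with forbidden subgraphs and algebraic closure.
\emph{Adv. in Appl. Math.}, 22:454--491, 1999.

\bibitem{CST}
G.~Cherlin, N.~Shi and L.~Tallgren.
Graphs omitting a bushy tree.
\emph{J. Graph Theory}, 26:203--210, 1997.

\bibitem{CT}
G.~Cherlin and L.~Tallgren.
Universal graphs with a forbidden near-path or 2-bouquet.
\emph{J. Graph Theory}, 56:41--63, 2007.

\bibitem{CGI}
L.~W. Christensen, A.~Gerko and S.~B. Iyengar.
Some non-principal rigid ideals in Gorenstein domains of dimension one.
arXiv:2608.21666, 2026.

\bibitem{FK}
Z.~F\"uredi and P.~Komj\'ath.
Nonexistence of universal graphs without some trees.
\emph{Combinatorica}, 17:163--171, 1997.

\bibitem{GSL}
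P.~A. Garc\'ia-S\'anchez and M.~J. Leamer.
Huneke--Wiegand conjecture for complete intersection numerical semigroup rings.
\emph{J. Algebra}, 391:114--124, 2013.

\bibitem{GK}
M.~Goldstern and M.~Kojman.
Universal bridge-free graphs.
arXiv:math/9409206, 1994.

\bibitem{Haight}
J.~A. Haight.
Difference covers which have small $k$-sums for any $k$.
\emph{Mathematika}, 20:109--118, 1973.

\bibitem{Henson}
C.~W. Henson.
A family of countable homogeneous graphs.
\emph{Pacific J. Math.}, 38:69--83, 1971.

\bibitem{KMP}
P.~Komj\'ath, A.~H. Mekler and J.~Pach.
Some universal graphs.
\emph{Israel J. Math.}, 64:158--168, 1988.

\bibitem{Nathanson}
M.~B. Nathanson.
Comparison estimates for linear forms in additive number theory.
arXiv:1604.08940, 2016.

\bibitem{Pham}
S.~Pham.
A counterexample to the Huneke--Wiegand conjecture.
arXiv:2609.07615, 2026.

\bibitem{Rado}
R.~Rado.
Universal graphs and universal functions.
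\emph{Acta Arith.}, 9:331--340, 1964.

\bibitem{Ruzsa}
I.~Z. Ruzsa.
More differences than multiple sums.
arXiv:1601.04146, 2016.

\end{thebibliography}
\end{document}
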